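\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\begin{document}
\title{BUNDLE COMPLETE INHOMOGENEOUS STIFF FLUID COSMOLOGIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an open set of diagonal cylindrical stiff fluid cosmologies that are non-stationary and bundle complete. They carry gravitational waves of any amplitude and include an elementary non-separable metric. We also prove that the solution of Fern\'andez-Jambrina is not bundle complete, although its curvature invariants are regular and its causal geodesics are complete. In fact the only bundle complete models with polynomial data are static.
\end{abstract}

\section{Introduction}

Senovilla's radiation universe [1] showed that a perfect fluid cosmology may have regular curvature invariants, and its geodesics were soon found to be complete [2]. Fern\'andez-Jambrina [3] later gave a stiff fluid model with regular invariants that is non-separable in comoving coordinates, and asked whether it is geodesically or bundle complete. He proved causal geodesic completeness in [4]. With Gonz\'alez-Romero he extended this result to families with free functions [5], [6], which contain open sets of polynomial solutions.

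These works leave bundle completeness, or b-completeness [7], undecided. This is the property by which Hawking and Ellis [8] define a singularity-free spacetime. It requires every curve without an endpoint to have infinite length, measured in a parallelly transported frame. It implies the completeness of geodesics of all three types and of observers with bounded acceleration. It is strictly stronger than geodesic completeness, as Geroch's example shows [9].

We shall prove two results. Theorem 1 gives an open set of b-complete stiff fluid cosmologies with positive density. To our knowledge they are the first non-stationary perfect fluid cosmologies obeying the strong and dominant energy conditions for which b-completeness has been established. Theorem 2 answers the remaining question of [3] in the negative: neither that spacetime nor its non-static polynomial generalizations are b-complete.

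\section{The line element}

On $\mathbb R^4$, with cylindrical coordinates, consider
\begin{equation}\label{metric}
ds^2=e^{2K}(-dt^2+dr^2)+e^{-2U}dz^2+e^{2U}r^2d\phi^2,\qquad K=U+\gamma .
\end{equation}
Put $u=t-r$ and $v=t+r$. Let $U,\sigma$ be smooth, rotationally symmetric solutions of the flat wave equation in $2+1$ dimensions,
\begin{equation}\label{wave}
4rf_{uv}=f_v-f_u ,
\end{equation}
and define $\gamma\ge0$ by
\begin{equation}\label{gamma}
\gamma_u=-2r(U_u^2+\sigma_u^2),\qquad \gamma_v=2r(U_v^2+\sigma_v^2),\qquad \gamma|_{r=0}=0 .
\end{equation}
Then the axis is regular and $\mathrm{Ric}=2\,d\sigma\otimes d\sigma$. This is the Wainwright, Ince, Marshman construction [10], in the form used in [6]. Along causal curves $|dr|\le|dt|$ and $|dz|\le e^{K+U}|dt|$, so the hypersurfaces of constant $t$ are Cauchy surfaces. The model of [3], whose metric functions are twice ours, is
\begin{equation}\label{FJ}
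U=\beta\,(t^2+r^2/2),\qquad \sigma=\sqrt\alpha\,t,\qquad \alpha,\beta>0 .
\end{equation}

For our family it is convenient to write
\[
u=\sinh a,\qquad v=\sinh b,\qquad a=T-X,\qquad b=T+X,
\]
so that
\[
t=\sinh T\cosh X,\quad r=\cosh T\sinh X,\quad \cosh a\cosh b=\cosh^2T+\sinh^2X .
\]
Equation (\ref{wave}) becomes $(rf_T)_T=(rf_X)_X$ and has the solution $\arctan\sinh T$, whose $t$-derivative is the Weber--Wheeler--Bonnor pulse [11].

Let $\mathcal W$ be the space of smooth solutions of (\ref{wave}) with finite norm
\[
\|f\|=\max_{i+j\le2}\ \sup\ (\cosh a)^{i+1/2}(\cosh b)^{j+1/2}\,|\partial_u^i\partial_v^jf| .
\]
It contains all solutions with smooth compactly supported Cauchy data. Indeed, put $\hat u=\arctan u$ and $\hat v=\arctan v$. By conformal invariance such a solution is $(\cos\hat u\cos\hat v)^{1/2}$ times a smooth function on the Einstein cylinder $\mathbb R\times S^2$. The bounds follow from $\cos\hat u=1/\cosh a$, $\partial_u=\cos^2\hat u\,\partial_{\hat u}$ and their analogues for $v$.

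The family that we shall study is
\begin{equation}\label{family}
\sigma=k\arctan\sinh T+\psi,\qquad 0\le k<\tfrac12,\qquad U,\psi\in\mathcal W .
\end{equation}
No smallness is imposed on $U$. For $U=\psi=0$ the quadrature (\ref{gamma}) is elementary and gives
\begin{equation}\label{explicit}
ds^2=\frac{(\cosh^2T+\sinh^2X)^{1+k^2}}{\cosh^{2k^2}T}\,(-dT^2+dX^2)+dz^2+\cosh^2T\sinh^2X\,d\phi^2 .
\end{equation}

The family is invariant under $(t,\sigma)\to(-t,-\sigma)$. We therefore write estimates only for $t\ge0$, where $T\ge0$, $b\ge|a|$ and $r\le\cosh b$. The letter $C$ denotes constants that may depend on the spacetime, but never on the point or the geodesic considered. The function $U$ is bounded and $K\ge-C$.

The first term of $\sigma$, taken alone, contributes $\frac12k^2(\tanh a-\tanh T)$ to $\gamma_a$ and $\frac12k^2(\tanh b-\tanh T)$ to $\gamma_b$. Both are at most $k^2$ in modulus. The $a$ and $b$ derivatives of $U,\psi$ are $O((\cosh a\cosh b)^{-1/2})$. Applying Young's inequality to the cross terms in (\ref{gamma}), we get for every fixed $\kappa>k^2$
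\begin{equation}\label{first}
|\gamma_a|+|U_a|\le\kappa+\frac{C}{\sqrt{\cosh a}},\qquad
|\gamma_b|+|U_b|\le\kappa+\frac{C}{\sqrt{\cosh b}} .
\end{equation}

\section{Curvature invariants}

We use the orthonormal coframe
\[
\theta^0=e^Kdt,\qquad\theta^1=e^Kdr,\qquad\theta^2=e^{-U}dz,\qquad\theta^3=e^Ur\,d\phi ,
\]
with dual frame $e_i$, and write $V_i=\theta^i(V)$ for a vector $V$. Introduce
\[
f_0=U_{uv}-U_uU_v,\quad f_1=U_{uu}-U_u^2-2K_uU_u,\quad f_2=U_{vv}-U_v^2-2K_vU_v .
\]
The warped product formulae, simplified with (\ref{wave}) and (\ref{gamma}), give the independent non-zero components of the Riemann tensor:
\begin{gather*}
R_{u2u2}=f_1,\quad R_{u3u3}=2\sigma_u^2-f_1,\quad R_{v2v2}=f_2,\quad R_{v3v3}=2\sigma_v^2-f_2,\\
R_{u2v2}=R_{u3v3}=f_0,\quad R_{2323}=4e^{-2K}f_0,\quad R_{0101}=4e^{-2K}(\sigma_u\sigma_v-f_0).
\end{gather*}
Let $N^2=e^{2K}\cosh a\cosh b$. By (\ref{family}) and (\ref{first}), the Riemann tensor of our family is a linear combination, with coefficients $O(e^{-T})$, of tensor products of the six two-forms
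\begin{equation}\label{forms}
da\wedge\theta^A,\quad db\wedge\theta^A\quad(A=2,3),\qquad N^{-1}\theta^0\wedge\theta^1,\quad N^{-1}\theta^2\wedge\theta^3 .
\end{equation}
The orthonormal components of these forms are $O(1/\cosh a)$. Hence all polynomial invariants of the Riemann tensor are bounded.

We also need the tidal forces on an arbitrarily fast observer. Let $V$ be a future unit timelike vector, and denote derivatives along it by a dot. Then $\dot a,\dot b>0$ and
\begin{equation}\label{shell}
N^2\dot a\dot b=e^{2K}\dot u\dot v=m^2,\qquad m^2=1+V_2^2+V_3^2 .
\end{equation}
Contracting the forms (\ref{forms}) with $V$ gives one-forms orthogonal to $V$. Their norms are $\dot a$, $\dot b$, $m/N$ and at most $m/N$, respectively. None exceeds $\dot a+\dot b=2\dot T$. Therefore, if $Y,\tilde Y$ are orthogonal to $V$ and $Z$ is future timelike,
\begin{align}
|R(Y,V,\tilde Y,V)|&\le Ce^{-T}\dot T^2\,|Y|\,|\tilde Y|,\label{tidal1}\\
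|R(Y,V,Z,V)|&\le Ce^{-T}\dot T\,|Y|\,\frac{Z_0V_0}{\cosh a}.\label{tidal2}
\end{align}

\section{The energy momentum tensor}

Where $d\sigma$ is timelike, the source of (\ref{metric}) is an irrotational stiff fluid flowing orthogonally to the level sets of $\sigma$, with
\[
\mu=p=4e^{-2K}\sigma_u\sigma_v .
\]
In the family (\ref{family}) both $\sigma_a$ and $\sigma_b$ are at least $(k/2-\|\psi\|)/\cosh T$. The fluid thus fills the whole spacetime, with positive density, if
\begin{equation}\label{open}
0<k<\tfrac12,\qquad\|\psi\|<k/2 .
\end{equation}
These conditions define an open set of triples $(k,\psi,U)$ in $\mathbb R\times\mathcal W\times\mathcal W$. The strong and dominant energy conditions hold on it.

Since $0<\mu\le C/(\cosh a\cosh b)$, the density tends to zero at both ends of every inextendible timelike curve. Each fluid element is therefore compressed and later diluted. There is no timelike Killing field, because $\mu$ would be constant on its orbits.

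For the metric (\ref{explicit}) the coordinates $T,X$ are comoving and $N$ is not separable in them. The density and the expansion are
\[
\mu=\frac{k^2}{N^2\cosh^2T},\qquad
\Theta=\frac{\tanh T}{N}\left(1-k^2+\frac{(1+k^2)\cosh^2T}{\cosh^2T+\sinh^2X}\right),
\]
so this universe bounces at $T=0$.

\section{Bundle completeness}

Let $\zeta(s)$, $0\le s<s_*$, be a piecewise $C^1$ curve, and let $V$ be a future unit timelike vector parallel along it. Write $\zeta'=\rho V+Y_*$ with $Y_*$ orthogonal to $V$. The b-length of $\zeta$ is
\[
\int|\zeta'|_V\,ds,\qquad|\zeta'|_V^2=\rho^2+|Y_*|^2 .
\]
Its finiteness does not depend on the choice of $V$. A spacetime is b-complete if every curve of finite b-length has an endpoint [7], [8]. Corners are harmless, since a reparametrization removes them.

\begin{theorem}
Every spacetime of the family (\ref{family}) is b-complete. In particular, (\ref{open}) is an open set of non-stationary, globally hyperbolic, b-complete stiff fluid cosmologies with positive density.
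\end{theorem}

The difficulty is that $\zeta$ may run back and forth in time, at little cost in b-length once $V$ is highly boosted. We shall control $V$ by following the geodesic that it generates to the surface $\Sigma=\{t=0\}$. This requires estimates that are uniform over all timelike geodesics.

Fix $\eta$ with $2k^2<\eta<1/2$. Consider a future timelike geodesic with proper time $\tau$ and tangent $V$, which crosses $\Sigma$ at $\tau=0$ and radius $r_0$. Let $\lambda=V_0(0)$, and let $Z$ be the parallel field along the geodesic with $Z(0)=e_0$. Define
\[
D=\sqrt{1+\min(u,0)^2}.
\]
This function is non-increasing along the geodesic, $1\le D\le\cosh a$, and $D(0)=\sqrt{1+r_0^2}$. In proving the next two lemmas we may assume that the angular momentum is not zero, so that the geodesic avoids the axis. Such geodesics are dense and the constants are uniform, so the bounds on $V$, $Z$ and Jacobi fields extend to the others by continuity.

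\begin{lemma}
Timelike geodesics are complete, and for $0\le\tau\le\tau'$
\begin{gather}
Z_0(\tau)\le Ce^{\eta T(\tau)},\qquad V_0(\tau)\le C\lambda e^{\eta T(\tau)},\label{boost}\\
(\tau'-\tau)\,\dot T(\tau')\le Ce^{2\eta T(\tau')}\,\frac{D(\tau)}{D(\tau')} .\label{kernel}
\end{gather}
\end{lemma}

\begin{proof}
Put
\[
E=(|\gamma_a|+|U_a|)\,\dot a+(|\gamma_b|+|U_b|)\,\dot b+|U_t|\sqrt{\dot u\dot v}.
\]
For any $\delta>0$ the last term is bounded by
\[
\frac{C\sqrt{\dot a\dot b}}{\cosh a}\le\delta\,\dot b+\frac{C^2\dot a}{\delta\cosh^2a}.
\]
Choose $\kappa$ and $\delta$ with $2(\kappa+\delta)\le\eta$. Since $a$ and $b$ increase, (\ref{first}) yields
\begin{equation}\label{E}
\int_0^\tau E\,d\tau\le C+\eta\,T(\tau).
\end{equation}
By (\ref{shell}), the vector
\[
\nabla_Ve_0=(K_v\dot v-K_u\dot u)\,e_1+e^{-K}U_t\,(V_3e_3-V_2e_2)
\]
has norm at most $E$. Hence $|\dot Z_0|\le EZ_0$ and $|\dot V_0|\le EV_0$, which proves (\ref{boost}). As $\sinh T\le t$, we get $\dot t=e^{-K}V_0\le C\lambda(1+t)^\eta$. For bounded $\tau$ the geodesic and its tangent therefore stay in a compact set, and the geodesic is complete.

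Next, $|\dot K|\le E$ implies $\ddot t\le2E\dot t$. The geodesic equation
\[
e^{2K}(\ddot u+2K_u\dot u^2)=2U_v(V_2^2-V_3^2)-V_3^2/r
\]
and (\ref{shell}) imply $\ddot u\le2E\dot u$. By (\ref{E}), the values of $\dot t$ and $\dot u$ at $\tau'$ are at most $Ce^{2\eta T(\tau')}$ times their values anywhere in $[0,\tau']$. Integrating over $[\tau,\tau']$ and using $\dot v\le2\dot t$, we find
\[
(\tau'-\tau)\,\dot T(\tau')\le Ce^{2\eta T(\tau')}\left(\frac{t(\tau')}{\cosh b(\tau')}+\frac{u(\tau')-u(\tau)}{\cosh a(\tau')}\right).
\]
The first fraction is at most one. The second is at most $D(\tau)/D(\tau')$ if $u(\tau')\le0$. Otherwise it is at most $1+D(\tau)$, and $D(\tau')=1$. This proves (\ref{kernel}).
\end{proof}

\begin{lemma}
Let $Y$ be a Jacobi field orthogonal to $V$, with $\dot Y(\tau_1)=0$ for some $\tau_1\in\mathbb R$. Then
\[
|Y(0)|\le C\sqrt{1+r_0^2}\;|Y(\tau_1)|,\qquad|g(\dot Y(0),e_0)|\le C\lambda\,|Y(\tau_1)| .
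\]
\end{lemma}

\begin{proof}
By time reflection we may take $\tau_1\ge0$. Integrating the Jacobi equation twice from $\tau_1$, in a parallel frame, and using (\ref{tidal1}), we have
\[
|Y(\tau)|\le|Y(\tau_1)|+C\int_\tau^{\tau_1}(\tau'-\tau)\,e^{-T}\dot T^2\,|Y|\,d\tau' .
\]
By (\ref{kernel}), the function $y=|Y|/D$ satisfies
\[
y(\tau)\le|Y(\tau_1)|+C\int_\tau^{\tau_1}e^{-(1-2\eta)T}\,\dot T\,y\,d\tau' .
\]
Since $2\eta<1$, Gronwall's inequality gives $|Y|\le CD\,|Y(\tau_1)|$ on $[0,\tau_1]$. At $\tau=0$ this is the first claim. For the second we use (\ref{tidal2}), (\ref{boost}) and $D\le\cosh a$:
\[
|g(\dot Y(0),e_0)|=\left|\int_0^{\tau_1}R(Y,V,Z,V)\,d\tau\right|
\le C\lambda\,|Y(\tau_1)|\int_0^\infty e^{-(1-2\eta)T}dT .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem 1]
Let $\zeta$ have finite b-length. The geodesic through $\zeta(s)$ with tangent $V(s)$ crosses $\Sigma$ at a unique point $P(s)$. Measure proper time from $P(s)$, and let $\tau_1(s)$ be its value at $\zeta(s)$. By transversality, $P$, $\tau_1$ and $\lambda$ are piecewise $C^1$ functions of $s$.

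The variation field of these unit speed geodesics is $Y+\nu V$, where $Y$ is an orthogonal Jacobi field and $\nu$ does not depend on $\tau$. Since $V$ is parallel along $\zeta$ and $\zeta'=\rho V+Y_*$,
\[
\dot Y(\tau_1)=0,\qquad Y(\tau_1)=Y_*,\qquad\tau_1'=\rho-\nu .
\]
The vector $P'=Y(0)+\nu V$ is tangent to $\Sigma$, so $|P'|^2+\nu^2=|Y(0)|^2$. By Lemma 2,
\[
|P'|+|\nu|\le C\sqrt{1+r_0^2}\;|\zeta'|_V .
\]
The functions $e^{-K}$ and $e^U$ are bounded. Integration thus shows first that $r_0$ is bounded, and then that $z(P)$ and $\tau_1$ are bounded.

The second fundamental form of $\Sigma$ has eigenvalues $e^{-K}K_t$ and $\pm e^{-K}U_t$, which are $O((1+r^2)^{-1/2})$ by (\ref{first}). Differentiating $\lambda=-g(V,e_0)$ at $P(s)$ and using Lemma 2 again, we obtain
\[
|\lambda'|\le|g(\dot Y(0),e_0)|+\lambda\,|\nabla_{P'}e_0|\le C\lambda\,|\zeta'|_V .
\]
So $\lambda$ is bounded too.

The initial points, the initial velocities and the proper times $\tau_1$ therefore range over a compact set. The geodesic flow is complete by Lemma 1, so $(\zeta(s),V(s))$ stays in a compact subset of the tangent bundle. There $|\cdot|_V$ is uniformly equivalent to the Euclidean norm of $\mathbb R^4$. Hence $\zeta$ has finite Euclidean length and has an endpoint.
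\end{proof}

\section{Bundle incompleteness}

We return to the general metric (\ref{metric}). Up to a factor, the only homogeneous solution of (\ref{wave}) of degree $n$ that is a polynomial in $t$ and $r^2$ is
\[
\Pi_n=\frac1\pi\int_0^\pi(t+r\cos\vartheta)^n\,d\vartheta
=\frac1\pi\int_0^\pi\Big(u\sin^2\frac\vartheta2+v\cos^2\frac\vartheta2\Big)^nd\vartheta .
\]

\begin{theorem}
Let $n\ge2$ and $(c_1,c_2)\ne(0,0)$. Suppose that $d\sigma$ is timelike and that the first derivatives of $U-c_1\Pi_n$ and $\sigma-c_2\Pi_n$ are $o((|t|+r)^{n-1})$ as $|t|+r\to\infty$. Then the spacetime contains a curve of finite b-length without an endpoint. The event $t=r=z=0$ is a limit point of this curve, and $\mathrm{Ric}(V,V)$ is unbounded on it for a parallel unit vector $V$.
\end{theorem}

The solution (\ref{FJ}) satisfies the hypotheses with $n=2$, $c_1=\beta$ and $c_2=0$.

Shortening curves by means of loops that boost the frame goes back to Bosshard and Johnson [12], who worked near the Friedmann singularity. Here the boost comes from a version of Fermi acceleration [13]. A nearly radial geodesic is reflected by a level surface of $\gamma$ as by a moving mirror, and a very short displacement near the axis selects the mirror.

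Regard $\Pi_n$ and $\gamma$ as functions of $(u,v)$. For $0\le u<v$ we have $\partial_v\Pi_n>\partial_u\Pi_n>0$. The first inequality says that $\partial_r\Pi_n>0$, and follows by pairing $\vartheta$ with $\pi-\vartheta$. Hence
\[
G(u,v)=(\partial_v\Pi_n/\partial_u\Pi_n)^2>1 .
\]
Define also $G(2,0)=1/G(0,2)$. By homogeneity $G(0,1)=G(0,2)$, so
\begin{equation}\label{gain}
G(0,1)\,G(1,2)\,G(2,0)=G(1,2)>1 .
\end{equation}
For $n=2$ this number is $49/25$.

Let $S$ be a large parameter. Error terms refer to $S\to\infty$ and are uniform in the initial states. All curves at scale $S$ will lie in $z=0$, $|t|,r\le4S$. There, with $\partial$ denoting any first derivative in $t,r$,
\begin{equation}\label{rough}
|U|\le CS^n,\qquad|\partial U|\le CS^{n-1},\qquad|\partial\gamma|\le CrS^{2n-2}.
\end{equation}
For $(x,y)=(0,1)$, $(1,2)$ or $(0,2)$, equation (\ref{gamma}) gives, in the box $|u-xS|\le2$, $|v-yS|\le2$,
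\begin{equation}\label{box}
\frac{\gamma}{S^{2n}}=q+o(1),\qquad\frac{\gamma_v}{S^{2n-1}}=q_++o(1),\qquad\frac{\gamma_u}{S^{2n-1}}=-q_-+o(1).
\end{equation}
The constants $q,q_\pm$ are positive and $q_+/q_-=G(x,y)$.

A \emph{state of type} $(S,x)$ is an event, together with a future unit timelike vector $V$, such that
\[
z=0,\qquad|t-xS|\le1,\qquad0<r\le\exp(-S^{2n-1}),\qquad V_1=V_2=0 .
\]
Its energy is $H=e^KV_0$.

\begin{lemma}
Let $(x,y)$ be $(0,1)$, $(1,2)$ or $(2,0)$, and let $S$ be large. Any state of type $(S,x)$ with $\ln H\ge S^{2n+1}$ can be parallelly transported to a state of type $(S,y)$ along a curve of b-length at most $e^{-S}$. The energy is multiplied by $G(x,y)+o(1)$. The final event has $t=yS+o(1)$ and $r\le\exp(-cS^{2n})$, with $c>0$ fixed.
\end{lemma}

\begin{proof}
Suppose first that $x<y$. Let $t_1$ be the initial time and put $\Lambda=\gamma(t_1,yS)=(q+o(1))S^{2n}$. Throughout the construction
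\[
V=m\,(\cosh\xi\;e_0+\sinh\xi\;e_1)+V_3\,e_3 ,
\]
and initially $\xi=0$.

\emph{Displacement.} The half-planes of constant $z,\phi$ are totally geodesic, and $e_3$ is parallel along them. Follow the spacelike geodesic with initial tangent $\pm e_1$ until $r=e^{-\Lambda}$. It remains orthogonal to $V$. Along it $m$ and $V_3$ are constant, and
\[
dt=\tanh\xi\,dr,\qquad d\xi=-K_r\,dt-K_t\,dr .
\]
By (\ref{rough}), the changes in $t$, $\xi$, $K$ and $\ln H$ are $O(e^{-S})$. The b-length equals the proper length, which is at most $\exp(CS^n-S^{2n-1})$.

We now follow the timelike geodesic with tangent $V$. Its angular momentum $L=re^UV_3$ satisfies $\ln|L|\ge S^{2n+1}/2$. Put
\[
h=\ln\frac H{|L|},\qquad\Gamma=\gamma+\frac12\ln\Big(1+\frac{r^2e^{2U}}{L^2}\Big).
\]
The difference $\Gamma-\gamma$ and its first derivatives are $O(re^{-S})$, so $\Gamma$ also obeys (\ref{rough}) and (\ref{box}). The radial motion has Hamiltonian $H=(p_r^2+L^2e^{2\Gamma}/r^2)^{1/2}$. This gives $\cosh\xi=re^{h-\Gamma}$ and
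\begin{equation}\label{ode}
\frac{dr}{dt}=\tanh\xi,\qquad\frac{d\xi}{dt}=\frac1r-\Gamma_r-\Gamma_t\tanh\xi,\qquad\frac{dh}{dt}=\frac{\Gamma_t}{\cosh^2\xi}.
\end{equation}
At the start $h=\Lambda+o(1)$.

Call the motion \emph{free} while $\Gamma-h\le-3S/4$. During free motion
\begin{equation}\label{free}
\frac{|\partial\Gamma|+|\partial\gamma|}{\cosh^2\xi}\le\frac{CS^{2n-2}r}{\cosh\xi}\le CS^{2n-2}e^{-3S/4},
\end{equation}
so $h$ changes by $o(1)$. If moreover $r\ge e^{-S/4}$, then $\cosh\xi\ge e^{S/2}$, so $\xi$ keeps its sign and $1-|\tanh\xi|\le e^{-S}$. If instead $r\le e^{-S/4}$, then $d\xi/dt\ge e^{S/4}/2$.

\emph{Outward motion.} Continue until $\gamma=\Lambda-S$ for the first time. By continuity and (\ref{free}), up to that time the motion is free and $h=\Lambda+o(1)$. The geodesic leaves $r\le e^{-S/4}$ within a time $O(e^{-S/4})$, with $\xi>0$. Afterwards $u=t_1+O(e^{-S/4})$, and so $\gamma(u,v)=\gamma(t_1,v)+o(1)$. The function $\gamma(t_1,v)$ is non-decreasing in $v$. It equals $\Lambda$ at $v=yS$, and its slope in the box is of order $S^{2n-1}\gg S$. This stage therefore ends at $v=yS+o(1)$, with $\xi=\xi_0=S+O(\ln S)$.

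\emph{Reflection.} In the box, (\ref{box}) and (\ref{ode}) give
\[
\frac{d\xi}{dt}=-S^{2n-1}\big[q_++q_-+(q_+-q_-)\tanh\xi+o(1)\big].
\]
The bracket has a positive lower bound. Thus $\xi$ falls to $-\xi_0$ in a time $O(S^{2-2n})$, before the geodesic can leave the box. With $w=\tanh\xi$ as variable, the change in $h$ is
\[
\int_{-1}^1\frac{(q_+-q_-)\,dw}{q_++q_-+(q_+-q_-)w}+o(1)=\ln G(x,y)+o(1).
\]
At the end $\cosh\xi$ has recovered its value and $\ln r$ has changed by $o(1)$. So again $\Gamma-h=-S+o(1)$.

\emph{Inward motion.} While $\xi\le0$, the signs $\gamma_u\le0\le\gamma_v$ imply
\[
\frac{d\gamma}{dt}\le\gamma_v\,(1+\tanh\xi)\le\frac{\gamma_v}{\cosh^2\xi}.
\]
By continuity and (\ref{free}), the bound $\Gamma-h\le-S+o(1)$ persists and the motion stays free. The geodesic reaches $r=e^{-S/4}$ with $v=yS+o(1)$. There $|\xi|\le CS^{2n}$, because $\Gamma\ge0$. Hence $\xi$ vanishes after a further time $o(1)$, and we stop. At this event $t=yS+o(1)$, $\Gamma=o(1)$ and $r=e^{\Gamma-h}=e^{-\Lambda+O(1)}$. As $L$ is constant on the geodesic, $H$ has been multiplied by $G(x,y)+o(1)$.

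The b-length of the timelike segment is its proper time,
\[
\int\frac{e^{2K}}{H}\,dt\le CS\exp(CS^{2n}-S^{2n+1}).
\]
Together with the displacement, this is less than $e^{-S}$.

For $(x,y)=(2,0)$ we take $\Lambda=\gamma(0,t_1)$ and follow the timelike geodesic to the past. The reflection $t\to-t$ turns this into the situation just treated, with $q_+$ and $q_-$ exchanged. The factor is $1/G(0,2)+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Fix $G_*$ with $1<G_*<G(1,2)$. Take a state of type $(S,0)$ with $\ln H\ge S^{2n+1}$, and apply Lemma 3 along the cycle $0\to1\to2\to0$. The first two steps increase $H$, so the hypothesis of the lemma is preserved. By (\ref{gain}), for large $S$ the cycle multiplies $H$ by at least $G_*$.

After $O(S^{2n})$ cycles, of which we perform at least one, $\ln H\ge(S+1)^{2n+1}$. The last state is also of type $(S+1,0)$, by the final bound on $r$ in Lemma 3. We then replace $S$ by $S+1$ and repeat. Starting from a large integer $S_0$, we obtain a curve with a single parallel vector $V$ and with b-length at most
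\[
C\sum_{S\ge S_0}S^{2n}e^{-S}<\infty .
\]
It has no endpoint, since $t$ is unbounded on it. The events at which the cycles end converge to $t=r=z=0$. At these events $\mathrm{Ric}(V,V)=2e^{-4K}\sigma_t^2H^2$, which tends to infinity.
\end{proof}

\begin{corollary}
Let $U,\sigma$ be polynomials in $t$ and $r^2$, with $d\sigma$ timelike. The spacetime is b-complete if and only if it is the static model, with $U$ constant and $\sigma$ linear in $t$.
\end{corollary}

\begin{proof}
Theorem 2 applies if either polynomial has degree at least two in $(t,r)$. Otherwise $U=c_0+c_1t$ and $\sigma_t^2=\alpha>0$ is constant. If $c_1\ne0$, the geodesic $r=z=0$ has finite proper time $\int e^U dt$ in one direction.

If $c_1=0$, then $K=c_0+\alpha r^2/2$ and $\partial_t$ is a Killing field. We use it as is done for geodesics in [14]. Along any curve with parallel $V$, the energy $H=-g(V,\partial_t)$ satisfies
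\[
|H'|=|K_r\,(\theta^0\wedge\theta^1)(\zeta',V)|\le K_re^{-K}H\,|\zeta'|_V\le CH\,|\zeta'|_V .
\]
Finite b-length thus bounds $H$, and with it $V_0$. The curve then has finite length for the complete Riemannian metric $\sum_i\theta^i\otimes\theta^i$, so it has an endpoint.
\end{proof}

\section{Discussion}

The metric (\ref{explicit}) with $0<k<1/2$ keeps the main features of the model in [3]. It is a bouncing stiff fluid cosmology, non-separable in comoving coordinates, causally stable and with regular curvature invariants. In addition it is b-complete, and so is every model in the open set (\ref{open}) around it. These spacetimes are consequently inextendible and complete for spacelike geodesics and for observers with bounded acceleration. The case $k=\psi=0$ of Theorem 1 shows that vacuum Einstein--Rosen waves with $U\in\mathcal W$ are b-complete too, whatever their amplitude.

The model (\ref{FJ}), on the other hand, has a non-empty b-boundary, and it has a parallelly propagated curvature singularity in the sense of [8]. No compactly supported change in the Cauchy data for $U$ removes it, since such a change preserves the hypotheses of Theorem 2. Hence causal geodesic completeness does not imply b-completeness even for analytic, globally hyperbolic perfect fluid solutions obeying the strong and dominant energy conditions. The incomplete curve that we have constructed is not causal, so it does not represent an observer.

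Openness has been proved only among diagonal cylindrical solutions with the stated asymptotics, and we do not claim that the bound $k<1/2$ is optimal. Neither theorem applies to the radiation model [1], whose b-completeness we leave undecided.

\begin{thebibliography}{99}
\bibitem{1} J. M. M. Senovilla, Phys. Rev. Lett. \textbf{64}, 2219 (1990).
\bibitem{2} F. J. Chinea, L. Fern\'andez-Jambrina, J. M. M. Senovilla, Phys. Rev. D \textbf{45}, 481 (1992).
\bibitem{3} L. Fern\'andez-Jambrina, \emph{Non-singular inhomogeneous stiff fluid cosmology}, arXiv:0905.4835.
\bibitem{4} L. Fern\'andez-Jambrina, Class. Quantum Grav. \textbf{14}, 3407 (1997), arXiv:gr-qc/0404017.
\bibitem{5} L. Fern\'andez-Jambrina, L. M. Gonz\'alez-Romero, Phys. Rev. D \textbf{66}, 024027 (2002), arXiv:gr-qc/0402119.
\bibitem{6} L. Fern\'andez-Jambrina, L. M. Gonz\'alez-Romero, \emph{Non-singular $G_2$ stiff fluid cosmologies}, arXiv:gr-qc/0405013.
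\bibitem{7} B. G. Schmidt, Gen. Rel. Grav. \textbf{1}, 269 (1971).
\bibitem{8} S. W. Hawking, G. F. R. Ellis, \emph{The Large Scale Structure of Space-Time}, Cambridge University Press (1973), Chapter 8.
\bibitem{9} R. Geroch, Ann. Phys. \textbf{48}, 526 (1968).
\bibitem{10} J. Wainwright, W. C. W. Ince, B. J. Marshman, Gen. Rel. Grav. \textbf{10}, 259 (1979).
\bibitem{11} J. Weber, J. A. Wheeler, Rev. Mod. Phys. \textbf{29}, 509 (1957); W. B. Bonnor, J. Math. Mech. \textbf{6}, 203 (1957).
\bibitem{12} B. Bosshard, Commun. Math. Phys. \textbf{46}, 263 (1976); R. A. Johnson, J. Math. Phys. \textbf{18}, 898 (1977).
\bibitem{13} E. Fermi, Phys. Rev. \textbf{75}, 1169 (1949).
\bibitem{14} A. Romero, M. S\'anchez, Geom. Dedicata \textbf{53}, 103 (1994).
\end{thebibliography}
\end{document}
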